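\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Emb}{\mathbf{Emb}}
\newcommand{\Ext}{\mathbf{Cob}_n^{\mathrm{ext}}}
\newcommand{\Closed}{\mathbf{Cob}_n^{\mathrm{closed}}}
\newcommand{\Open}{\mathbf{Cob}_n^{\mathrm{open}}}
\newcommand{\Comb}{\mathbf{Cob}_n^{\mathrm{comb}}}

\title{Open-closed TQFTs in every dimension:\\ Embeddings and Frobenius systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
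\maketitle

\begin{abstract}
Lauda and Pfeiffer classified two-dimensional open-closed Topological
Quantum Field Theories (TQFTs) by knowledgeable Frobenius algebras, and
posed the problem of finding generators and relations in dimensions
three and four. We solve this problem in every dimension $n\geq2$, for
any tangential structure and any set of boundary labels. A Frobenius
system consists of a covariant and a contravariant symmetric monoidal
functor on embeddings of compact $(n-1)$-manifolds, related by an
excision rule. For $n=2$, this rule amounts to the Frobenius relations
and the Cardy condition. We show that open TQFTs correspond to Frobenius
systems on manifolds without closed components that satisfy one further
equation, and that omitting this equation gives the theories of combed
cobordisms. An open-closed TQFT is equivalent to a Frobenius system
together with a closed TQFT, subject to one type of compatibility
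relation. With Juh\'asz's presentation of the closed sector, this gives
complete generators and relations for oriented open-closed cobordisms.
The sufficiency of the relations is deduced from the $h$-principle for
submersions and needs no normal form.
\end{abstract}

\section{Introduction}

An open-closed cobordism of dimension $n$ is a compact $n$-manifold with
corners whose boundary consists of a source, a target and a free part.
Source and target are compact manifolds of dimension $d=n-1$, possibly
with boundary. The components of the free part carry colours, or
boundary conditions, from a set $S$. These cobordisms are the morphisms
of a symmetric monoidal category $\Ext$, and an open-closed TQFT is a
symmetric monoidal functor $\Ext\to\CC$.

For oriented surfaces, Lauda and Pfeiffer~\cite{LP} proved that the
relations of Lazaroiu~\cite{La} and of Moore and Segal~\cite{MS} present
this category. Open-closed TQFTs are therefore the same as
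\emph{knowledgeable Frobenius algebras} $(A,C,\imath,\imath^*)$. Here $A$
is a symmetric and $C$ a commutative Frobenius algebra,
$\imath\colon C\to A$ is a central algebra homomorphism with dual
$\imath^*$, and the Cardy condition $\imath\imath^*=\mu_A\tau\Delta_A$
holds, where $\tau$ is the symmetry. Their proof brings each surface into
a normal form. In the last section of~\cite{LP}, they propose the
corresponding problem in dimensions three and four, and identify the
absence of a method for finding the relations as the main obstacle.

Our solution starts from a different reading of the two-dimensional
theorem. An embedding $i\colon M\to N$ of compact $d$-manifolds gives two
cobordisms: one in which $M$ grows into $N$, and one in which $N$ shrinks
to $M$. A TQFT $A$ therefore provides morphisms
\[
 i_*\colon A(M)\to A(N),\qquad i^*\colon A(N)\to A(M).
\]
For $d=1$, the embeddings $\emptyset\to I$, $I\sqcup I\to I$ and
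$I\to S^1$ yield all six generators of~\cite{LP} that have a free
boundary. If $M,N\subset P$ are obtained by shrinking $P$ in two disjoint
regions, then
\begin{equation}\label{eq_intro}
 (N\subset P)^*\circ(M\subset P)_*
 =(M\cap N\subset N)_*\circ(M\cap N\subset M)^* .
\end{equation}
When $P$ is an interval, this gives the Frobenius relations. When $P$ is
a circle, it gives the Cardy condition. We call a pair of functors
satisfying~\eqref{eq_intro} a \emph{Frobenius system}.

The first main result, Theorem~\ref{thm_open}, says that in every
dimension only one more relation is needed for the open sector. The
manifold $S^{d-1}\times I$ can be completed to a disc at either end, and
the two resulting elements of $A(S^{d-1}\times I)$ have to agree. For
$d=1$, this is the symmetry of the Frobenius algebra. Without this
relation, one obtains exactly the theories of cobordisms equipped with a
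nowhere vanishing vector field.

The second main result, Theorem~\ref{thm_main}, describes the whole
category $\Ext$. An open-closed TQFT is a Frobenius system together with
a closed TQFT, such that a closed handle attachment followed by the
removal of a disc is given by a formula $j_*i^*$. Both results hold for
all $n\geq2$, all tangential structures, all sets of colours and all
symmetric monoidal categories $\CC$.

No normal form is available in general dimension, so the proof takes
another route. A cobordism with free boundary admits a function whose
differential vanishes nowhere. A thin slice between two levels grows in
one region and shrinks in another, and so has a value in any Frobenius
system. Equation~\eqref{eq_intro} says that this value is unchanged when
the slice is subdivided. By the $h$-principle of Phillips~\cite{Ph} and
Gromov~\cite{Gr}, the product over all slices depends only on the homotopy
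class of the differential. These classes form a torsor over a homology
group generated by arcs, and the extra relation says that each arc acts
trivially.

The extensions of the Lauda--Pfeiffer theorem known to us stay in
dimension two. They treat unoriented~\cite{AN} or $r$-spin~\cite{SS}
surfaces, or retain the homotopy types of moduli spaces~\cite{Co,BSZ}. In
higher dimensions, Juh\'asz~\cite{Ju} presented the oriented closed
cobordism category by surgeries. Ha\"\i oun~\cite{Ha} extended this to
cobordisms with corners whose side boundary is a product, so that the
boundary of the level sets never changes. Runkel and Wang~\cite{RW}
recently built three-dimensional open-closed theories by the universal
construction. We know of no earlier presentation of $\Ext$ or of its open
sector for any $n\geq3$, and these dimensions are the new content of this
article.

Several ingredients have precedents. Equation~\eqref{eq_intro} has the
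shape of the Mackey axiom~\cite{Dr}. Growing or shrinking by a single
handle is a half-handle attachment in the sense of Borodzik, N\'emethi
and Ranicki~\cite{BNR}, and our compatibility relation is a form of their
splitting of an interior handle into two half-handles. Treating combed
manifolds first and forgetting the combing afterwards is familiar from
branched spines of $3$-manifolds~\cite{BP,Cn}, and the torsor is a
relative version of Turaev's Euler structures~\cite{Tu}.

Section~\ref{sect_alg} defines knowledgeable Frobenius systems and
compares them with knowledgeable Frobenius algebras.
Section~\ref{sect_cob} gives the generators and relations and proves
their sufficiency. Section~\ref{sect_tqft} contains the classification
theorems, and Section~\ref{sect_concl} says what is left open.

\section{Knowledgeable Frobenius systems}\label{sect_alg}

\subsection{Manifolds and embeddings}

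Fix $n=d+1\geq2$, a non-empty set $S$, and a real vector bundle $\theta$
of rank $n$ over a non-empty space. All manifolds are smooth. A
\emph{$\theta$-structure} on an $n$-manifold $W$ is a bundle map
$TW\to\theta$ which is an isomorphism on fibres. On a $d$-manifold $M$,
it is such a map $\R\oplus TM\to\theta$. For the universal oriented
bundle, a $\theta$-structure is an orientation up to contractible choice,
and all paths of $\theta$-structures below can be ignored. We write
$\Int M=M\setminus\del M$.

\begin{defn}
An object of $\Emb$ is a compact $d$-manifold $M$ with a
$\theta$-structure $\ell_M$ and a locally constant colouring
$\del M\to S$. An \emph{embedding} $M\to N$ consists of
\begin{itemize}
\item a smooth embedding $i\colon M\to N$, which may touch $\del N$,
\item a path of $\theta$-structures from $\ell_M$ to the pullback of
 $\ell_N$,
\item a locally constant colouring $N\setminus i(\Int M)\to S$ which
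 extends those of $\del M$ and $\del N$.
\end{itemize}
An \emph{isotopy} is a smooth family $i_u$ with a continuous family of
paths and with colourings that are jointly locally constant in the point
and in $u$. The morphisms of $\Emb$ are the isotopy classes of
embeddings. Composition concatenates paths and takes the union of
colourings, and disjoint union makes $\Emb$ symmetric monoidal.

An embedding is a \emph{diffeomorphism} if $i$ is bijective. An object is
\emph{closed} if it has no boundary, and \emph{open} if it has no closed
component.
\end{defn}

Pushing along a collar shows that every embedding, and every isotopy, can
be moved into $\Int N$.

We use the following convention for $\theta$-structures. A cooriented
hypersurface in a $\theta$-manifold receives a $\theta$-structure from a
positive normal field. These fields form a convex set, so different
choices give canonically isomorphic objects, which we identify. An
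isotopy of cooriented hypersurfaces gives a path of $\theta$-structures,
and homotopic isotopies give homotopic paths. The embeddings constructed
below are inclusions or come from such isotopies, and they carry the
constant path or the induced path, respectively.

\subsection{Definitions}

Let $\CC$ be a symmetric monoidal category. We suppress its constraints,
and those of monoidal functors, from the notation.

An \emph{excisive square} consists of an object $P$ and compact
codimension zero submanifolds $M,N\subset P$ such that $P\setminus M$ and
$P\setminus N$ have disjoint closures. Then $Q=M\cap N$ is a submanifold,
because it agrees locally with $M$ or with $N$. The square also includes
a locally constant colouring of $P\setminus\Int Q$ extending that of
$\del P$. This makes the four inclusions morphisms of $\Emb$.

\begin{defn}
A \emph{Frobenius system} $A$ in $\CC$ is a pair of symmetric monoidal
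functors $\Emb\to\CC$, $i\mapsto i_*$, and $\Emb^{\mathrm{op}}\to\CC$,
$i\mapsto i^*$, with the same objects $A(M)$ and the same monoidal
constraints, such that
\begin{align}
 \phi^*&=(\phi_*)^{-1}
 &&\text{for every diffeomorphism $\phi$,}\tag{F1}\label{F1}\\
 (N\subset P)^*(M\subset P)_*&=(Q\subset N)_*(Q\subset M)^*
 &&\text{for every excisive square.}\tag{F2}\label{F2}
\end{align}
An \emph{open Frobenius system} is defined in the same way on the full
subcategory of open objects.
\end{defn}

Give $D^n$ a $\theta$-structure, and $S^d=\del D^n$ the structure induced
by the outward normal. Let $D_1,D_2\subset S^d$ be two disjoint polar
caps, with colours $a_1,a_2$. Put
\[
 G_j=S^d\setminus\Int D_j,\qquad E=G_1\cap G_2\cong S^{d-1}\times[-1,1].
\]
The embedding $\emptyset\subset G_j$ is coloured by $a_j$.

\begin{defn}
A Frobenius system, open or not, is \emph{spherical} if for all these
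choices
\begin{equation}
 (E\subset G_1)^*(\emptyset\subset G_1)_*
 =(E\subset G_2)^*(\emptyset\subset G_2)_* .\tag{S}\label{S}
\end{equation}
\end{defn}

The name refers to spherical categories~\cite{BW}, in which the two ways
of drawing an annulus in the plane give the same trace.

Let $\Closed$ be the category of closed objects and $\theta$-cobordisms,
taken up to diffeomorphism and homotopy of the $\theta$-structure
relative to the boundary. A \emph{closed TQFT} is a symmetric monoidal
functor on $\Closed$.

Let $Y\colon M\to N$ in $\Closed$ be the trace of a surgery of index $k$,
where $0\leq k\leq d$, and assume that $Y$ is connected. We call such a
$Y$ \emph{elementary}. It has the form $Y=(X\times[0,1])\cup H$, where
$H$ is a ball with corners,
\[
 H\cap M\cong S^{k-1}\times D^{d-k+1},\qquad
 H\cap N\cong D^k\times S^{d-k}.
\]
As $Y$ is connected, every component of $N$ meets $H$. For a closed
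$d$-disc $D\subset\Int(H\cap N)$ and a colour $a$, we have embeddings
\[
 i\colon X\to M,\qquad j\colon X\to N\setminus\Int D,\qquad
 z\colon N\setminus\Int D\to N,
\]
with all boundaries and complements coloured by $a$. The path of
$\theta$-structures for $j$ is read off from $X\times[0,1]$.

\begin{defn}
A \emph{knowledgeable Frobenius system} $(A,Z)$ in $\CC$ consists of a
Frobenius system $A$ and a closed TQFT $Z$. They are required to agree on
closed objects, on their monoidal constraints, and on diffeomorphisms, in
the sense that $Z$ sends the mapping cylinder of $\phi$ to $\phi_*$. In
addition, for all $Y$, $D$ and $a$ as above,
\begin{equation}
 z^*\circ Z(Y)=j_*\circ i^* .\tag{K}\label{K}
\end{equation}
\end{defn}

A \emph{homomorphism} of any of these structures is a monoidal family
$A(M)\to A'(M)$ which commutes with all structure morphisms. The
resulting categories are symmetric monoidal under the objectwise tensor
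product.

\begin{prop}\label{prop_spherical}
A knowledgeable Frobenius system is spherical.
\end{prop}

\begin{proof}
For $Y=D^n\colon\emptyset\to S^d$, the relation~\eqref{K} reads
$(G_j\subset S^d)^*Z(D^n)=(\emptyset\subset G_j)_*$. Hence both sides
of~\eqref{S} equal $(E\subset S^d)^*Z(D^n)$.
\end{proof}

\subsection{The two-dimensional case}

\begin{prop}\label{prop_two}
For $n=2$, orientations and a single colour, knowledgeable Frobenius
systems are equivalent to knowledgeable Frobenius algebras.
\end{prop}

\begin{proof}
Write $A=A(I)$ and $C=A(S^1)$. Up to isotopy, an embedding of several
intervals into $I$ is a linear order, and one into $S^1$ is a cyclic
order. The covariant functor thus amounts to an algebra structure on $A$
and a morphism $\imath^*=(I\subset S^1)_*$ with
$\imath^*\mu_A\tau=\imath^*\mu_A$. The contravariant functor amounts to a
coalgebra structure and a morphism $\imath=(I\subset S^1)^*$ with
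$\tau\Delta_A\imath=\Delta_A\imath$. Here $\imath$ and $\imath^*$ are
named as in~\cite{LP}.

Condition~\eqref{F1} is automatic. Condition~\eqref{F2} is stable under
disjoint unions and pasting of squares, so we may assume that $P$ is
connected and that $P\setminus M$ and $P\setminus N$ are single
intervals. If one of them contains an end of $P$, two opposite sides of
the square are isotopic to diffeomorphisms, and \eqref{F2} follows
from~\eqref{F1}. The remaining squares give the two Frobenius relations
for $P=I$, and the Cardy condition for $P=S^1$.

The closed TQFT is a commutative Frobenius structure on $C$~\cite{Ab}.
For the disc and the two pairs of pants, \eqref{K} becomes
\[
 \imath\eta_C=\eta_A,\qquad
 \imath\mu_C=\mu_A(\imath\otimes\imath),\qquad
 (\imath\otimes1)\Delta_C=(1\otimes\imath^*)\Delta_A\imath .
\]
Given the first two equations, the third is equivalent to its composite
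with $\eta_C$, since it is recovered by multiplying the first tensor
factor by $\imath$. That composite says that $\imath^*$ is dual to
$\imath$. By Proposition~\ref{prop_spherical}, the axioms imply
$\tau\Delta_A\eta_A=\Delta_A\eta_A$, so $A$ is symmetric. For symmetric
$A$, the equation $\tau\Delta_A\imath=\Delta_A\imath$ says that $\imath$
is central, and $\imath^*\mu_A\tau=\imath^*\mu_A$ is its dual. The two
lists of axioms are therefore equivalent, and they have the same
homomorphisms.
\end{proof}

\section{The category of open-closed cobordisms}\label{sect_cob}

\subsection{Cobordisms and height functions}

The category $\Ext$ has the same objects as $\Emb$. A cobordism
$W\colon M\to N$ is a compact $n$-manifold with corners whose boundary is
the union of two faces $\del_0W=M\sqcup N$ and $\del_1W$, which meet
exactly in the corners. It carries a $\theta$-structure and a locally
constant colouring of the \emph{free boundary} $\del_1W$, extending those
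of $M$ and $N$. Morphisms are cobordisms up to colour preserving
diffeomorphism and homotopy of the $\theta$-structure, both relative to
$\del_0W$. Composition is gluing along collars. Corners are rounded in
the usual way whenever a construction creates superfluous ones.

We call $W$ \emph{closed} if $\del_1W=\emptyset$, and \emph{free} if every
component of $W$ meets $\del_1W$. The open objects and the free
cobordisms between them form a subcategory $\Open$.

A \emph{combing} of $W$ is a homotopy class of nowhere vanishing
$1$-forms which equal $dt$ on collars of $M$ and $N$, with $t$ increasing
from source to target. Using a metric, one may think of vector fields
instead. The open objects and the combed free cobordisms form a symmetric
monoidal category $\Comb$.

\begin{defn}
A \emph{height function} on $W\colon M\to N$ is a smooth map
$f\colon W\to[a,b]$ such that $f^{-1}(a)=M$, $f^{-1}(b)=N$, and $df$
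vanishes nowhere on $W$. We write $W_t=f^{-1}(t)$, and call $t$
\emph{regular} if it is a regular value of $f|_{\del_1W}$. We call $f$
\emph{open} if no $W_t$ contains a non-empty closed $d$-manifold.
\end{defn}

The critical set of $f|_{\del_1W}$ avoids the corners. It is the disjoint
union of two compact sets $K_+$ and $K_-$, on which $df$ is positive,
respectively negative, on inward vectors. No non-degeneracy is assumed.
Regular values are dense by Sard's theorem, and each gives an object
$W_t$. There are collars of $M$ and $N$ on which $f$ is the collar
coordinate. Hence height functions can be glued, and $df$ is a combing.

For a vector field $\xi$ on $W$, let $C_+(\xi)$ and $C_-(\xi)$ be the
closures of the subsets of $\del_1W$ on which $\xi$ points strictly
inwards and strictly outwards, respectively. We call $\xi$ \emph{adapted}
to $f$ if $\xi f=1$ and $C_+(\xi)\cap C_-(\xi)=\emptyset$.

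\begin{lem}\label{lem_adapted}
There are adapted fields with $C_\pm$ in prescribed neighbourhoods of
$K_\pm$. Any two adapted fields are joined by two segments of adapted
fields, along each of which $C_+$ and $C_-$ stay in fixed disjoint
compact sets.
\end{lem}

\begin{proof}
Near a point of $K_+$, every field with $\xi f=1$ points strictly
inwards, and near a point of $K_-$ it points strictly outwards. Near any
other point of $\del_1W$, there is such a field tangent to $\del_1W$. A
partition of unity proves the first claim. Given $\xi_0$ and $\xi_1$, we
can therefore choose $\xi_2$ with
$C_\pm(\xi_2)\subset C_\pm(\xi_0)\cap C_\pm(\xi_1)$. On the segment from
$\xi_j$ to $\xi_2$, the sets $C_\pm$ stay in $C_\pm(\xi_j)$.
\end{proof}

To follow trajectories across $\del_1W$, attach a thin open external
collar to it, and extend $f$ and $\xi$ to the resulting manifold
$\widetilde W$ with $\xi f=1$. Choose $\rho\colon\widetilde W\to\R$ with
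regular value $0$ such that $W=\{\rho\geq0\}$ and $\del_1W=\{\rho=0\}$.

\begin{lem}\label{lem_sign}
Along a compact trajectory segment which misses $C_-$, the sign of $\rho$
in $\{-1,0,1\}$ is non-decreasing. Along one which misses $C_+$, it is
non-increasing. In either case, the segment meets $\del_1W$ in a
connected set, and so it sees at most one colour.
\end{lem}

\begin{proof}
In the first case, $\xi\rho\geq0$ on $\{\rho=0\}$ near the segment. Hence
$\xi\rho\geq-c|\rho|$ along the segment for some constant $c$. By
Gr\"onwall's inequality, $\rho>0$ persists forwards and $\rho<0$ persists
backwards. The second case is symmetric.
\end{proof}

We use Gromov's relative $h$-principle in the following
form~\cite[\S7.2]{EM}. Let $\mathcal R$ be an open, diffeomorphism
invariant differential relation on a manifold $V$ without boundary. Let
$L\subset V$ be a closed subset such that every component of
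$V\setminus L$ has an exit to infinity. Then every formal solution which
is a genuine solution near $L$ is homotopic to a genuine solution.
Moreover, two genuine solutions which are homotopic as formal solutions
are homotopic as genuine solutions. All homotopies in these statements
are constant near $L$.

\begin{prop}\label{prop_h}
Let $W\colon M\to N$ be free.
\begin{enumerate}
\item Every combing of $W$ is represented by a height function.
\item Two height functions with the same combing are joined by a smooth
 path of height functions, after rescaling them and attaching cylinders
 to $M$ and $N$.
\item If $M$ and $N$ are open, both statements hold for open height
 functions. Openness persists under small perturbations.
\end{enumerate}
\end{prop}

\begin{proof}
By uniqueness of collars, we may assume that the height functions take
values in $[0,1]$ and equal a fixed collar coordinate $t$ near $\del_0W$.
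Let $V$ be $\widetilde W$ with infinite cylinders $\{t\leq0\}$ and
$\{t\geq1\}$ attached, and let $L$ be the union of these cylinders. As
$W$ is free, every component of $V\setminus L$ has an exit to infinity
through the external collar. Apply the $h$-principle to the relation
$dg\neq0$ for $g\colon V\to\R$. It gives a submersion, or a path of
submersions, equal to $t$ near $L$. These need not map $W$ into $[0,1]$,
but they map it into $(-R,R)$ for some $R$. They are therefore height
functions on
\[
 (M\times[-R,0])\cup W\cup(N\times[1,R])\cong W .
\]
This proves (1) and (2).

For (3), we use a relation $\mathcal R$ on the $2$-jets of pairs of
functions $(g,h)$. It requires that $dg\neq0$, and that the restriction
of $h$ to a level of $g$ has no critical point with negative semidefinite
Hessian. This relation is open and invariant. If $(g,h)$ is a solution,
no level of $g$ contains a closed $d$-manifold, since $h$ would attain a
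maximum there.

For a fixed $2$-jet of $g$, the forbidden $2$-jets of $h$ form a closed
convex cone $\Gamma$, and there is $\gamma\in\Gamma$ with
$-\gamma\notin\Gamma$. The complement of $\Gamma$ is star-shaped about
$-\gamma$. Thus $\mathcal R$ is a bundle with contractible fibres over
the non-zero covectors. Combings and their homotopies therefore lift to
formal solutions of $\mathcal R$, relative to any given partial lift.

It remains to show that each open height function $f$ is part of a
solution $(f,h)$ with a fixed germ along $\del_0W$. Choose a metric which
is a product on the collars. It suffices to find $h$ whose Laplacian
along the levels of $f$ is positive. Each $W_t$ lies in a $d$-manifold
without closed components, and such a manifold carries a function $k$
without critical points. For large $c$, the function $e^{ck}$ has
positive Laplacian on the compact set $W_t$. Any extension to $W$ has
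the same property on nearby levels. We patch these extensions by a
partition of unity which depends only on $f$, and so commutes with the
Laplacian along the levels. On the collars we use functions pulled back
from $M$ and $N$, chosen once and for all. The $h$-principle for
$\mathcal R$ now gives (1) and (2) for open height functions. The last
claim holds because $\mathcal R$ is open.
\end{proof}

In the following, cohomology has coefficients in the orientation system.

\begin{lem}\label{lem_torsor}
If $W$ is free, its combings form a non-empty torsor over
\[
 H^d(W,\del_0W)\cong H_1(W,\del_1W;\Z).
\]
This group is generated by neatly embedded arcs with both ends in
$\Int\del_1W$.
\end{lem}

\begin{proof}
The isomorphism is Poincar\'e--Lefschetz duality. As $W$ is free, it has
a handle decomposition relative to $\del_1W$ without $0$-handles. The
cores of the $1$-handles generate $H_1(W,\del_1W;\Z)$. The dual
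decomposition shows that $(W,\del_0W)$ is homotopy equivalent to a
relative complex of dimension at most $d$. Combings are homotopy classes
of sections of an $S^d$-bundle over this pair. By obstruction
theory~\cite[\S37]{St}, sections exist and are classified by their
primary difference.
\end{proof}

\subsection{Generators}

A cobordism with a height function is \emph{growing} if $K_-=\emptyset$,
and \emph{shrinking} if $K_+=\emptyset$. If $W\colon M\to N$ is growing,
choose an adapted field with $C_-=\emptyset$. By Lemma~\ref{lem_sign},
its flow defines an embedding $i\colon M\to N$. A point of
$N\setminus i(\Int M)$ is given the colour seen by its trajectory. The
points of each colour form a compact set, so this colouring is locally
constant. The fields with $C_-=\emptyset$ form a convex set, so this
\emph{flow embedding} is a well defined morphism of $\Emb$. Similarly, a
shrinking cobordism has a flow embedding of its target into its source.

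\begin{prop}\label{prop_grow}
Every morphism $i\colon M\to N$ of $\Emb$ is the flow embedding of a
growing cobordism $[i]_*\colon M\to N$ and of a shrinking cobordism
$[i]^*\colon N\to M$. Both are unique up to equivalence of combed
cobordisms.
\end{prop}

\begin{proof}
By symmetry, it is enough to treat growing cobordisms. Move $i$ into
$\Int N$ and put $V=N\setminus i(\Int M)$. Choose $h\colon V\to[0,1]$
with $h^{-1}(0)=i(\del M)$, $h^{-1}(1)=\del N$, and no critical point on
$\del V$. Then
\begin{equation}\label{eq_model}
 \bigl(i(M)\times[0,1]\bigr)\cup
 \{(y,t)\in V\times[0,1]: t\geq h(y)\}\ \subset\ N\times[0,1]
\end{equation}
is a growing cobordism with height function $t$, and the flow of $\del_t$
gives $i$. Its free boundary is the graph of $h$, which is coloured as
$V$ is. It deformation retracts onto
$(i(M)\times[0,1])\cup(N\times\{1\})$. Its $\theta$-structures relative to
the ends therefore correspond, up to homotopy, to the paths in the
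definition of an embedding.

Conversely, let $(W,f)$ be growing, with values in $[0,1]$. A partition
of unity gives a field with $\xi f=1$ which points strictly inwards along
all of $\del_1W$. Let $\pi\colon W\to N$ be the projection along its
flow. Each trajectory starts on $M\cup\del_1W$ and does not return there,
so $(\pi,f)$ is a diffeomorphism of $W$ onto a
model~\eqref{eq_model}. The functions $h$ form a convex set. An isotopy
of $i$ and a change of $h$ thus give a smooth family of models with fixed
ends, and all members of such a family are equivalent.
\end{proof}

\begin{prop}\label{prop_gen}
The cobordisms $[i]_*$, $[i]^*$ and the closed cobordisms generate $\Ext$
under composition and disjoint union. The $[i]_*$ and $[i]^*$ for
embeddings of open objects generate $\Open$ and $\Comb$.
\end{prop}

\begin{proof}
Every cobordism is the disjoint union of a closed and a free one, up to
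permutations of source and target, which are of the form $[\phi]_*$. On
the free part, choose a height function by Proposition~\ref{prop_h}. For
the second claim, choose it open and in the given combing. Perturb it so
that its restriction to $\del_1W$ is a Morse function with distinct
critical values. Cutting at regular values between these gives pieces
which are growing or shrinking, and Proposition~\ref{prop_grow} applies.
\end{proof}

\subsection{Relations}

\begin{prop}\label{prop_rel}
The assignments $i\mapsto[i]_*$ and $i\mapsto[i]^*$, together with the
inclusion of $\Closed$, form a knowledgeable Frobenius system in $\Ext$.
They also form a spherical open Frobenius system in $\Open$, and an open
Frobenius system in $\Comb$.
\end{prop}

\begin{proof}
Gluing growing cobordisms composes their flow embeddings, and likewise
for shrinking cobordisms and for disjoint unions. The mapping cylinder of
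a diffeomorphism $\phi$ is both growing and shrinking, so it equals
$[\phi]_*$ and $[\phi^{-1}]^*$. By Proposition~\ref{prop_grow}, we obtain
symmetric monoidal functors which satisfy~\eqref{F1}, also with combings.

\emph{The relation~\eqref{F2}.} Let $U$ be $P$ with an open external
collar. Locally, at most two of $P,M,N,Q$ are different, and these two
are nested. Hence there is a compactly supported vector field on $U$
which points strictly inwards along all four boundaries. For
$X\in\{P,M,N,Q\}$, take the function which is $1$ on $X$ and $-1$
elsewhere, and average it along the flow with a fixed narrow even bump
function. The result $\rho_X$ is smooth, has $0$ as a regular value, and
satisfies $X=\{\rho_X\geq0\}$. The functions
$\alpha=\rho_P-\rho_M$ and $\beta=\rho_P-\rho_N$ are non-negative and have
disjoint supports, and $\rho_Q=\rho_P-\alpha-\beta$.

Let $\lambda\colon\R\to[0,1]$ be smooth, equal to $0$ below $-\frac12$
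and to $1$ above $\frac12$, with positive derivative in between. For
$\sigma\in[-1,1]$, put
\[
 W^\sigma=\{(x,t)\in U\times[-2,2]:
 \rho_P(x)-\lambda(\sigma-t)\alpha(x)-\lambda(\sigma+t)\beta(x)\geq0\}.
\]
Zero is a regular value of the defining function. To see this, assume by
symmetry that $\beta$ vanishes near $x$. If the $t$-derivative is zero,
then either $\lambda(\sigma-t)\in\{0,1\}$, or $\alpha(x)=0$ and hence
$d\alpha_x=0$. In each case, the $1$-jet in the direction of $U$ is that
of $\rho_P$ or of $\rho_M$.

So the $W^\sigma$ form a smooth family of cobordisms $M\to N$ with height
function $t$. They inherit a $\theta$-structure from $P\times\R$ and a
colouring from $P\setminus\Int Q$. In $W^{-1}$, the manifold $M$ grows to
$P$ and then shrinks to $N$. In $W^{1}$, it shrinks to $Q$ and then grows
to $N$. This proves~\eqref{F2}, also with combings.

\emph{The relation~\eqref{K}.} By the model~\eqref{eq_model} turned
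upside down, $[z]^*\circ Y$ is obtained from $Y$ by removing a shallow
half-ball with flat face $D$. Choose collars of $M$ and $N$ which are
compatible with the product $X\times[0,1]$. After rounding corners, the
subset
\[
 (M\times[0,\epsilon])\ \cup\ (X\times[0,1])\ \cup\
 \bigl((N\setminus\Int D)\times[1-\epsilon,1]\bigr)
\]
of $Y$ first shrinks along $i$ and then grows along $j$, so it represents
$[j]_*[i]^*$. Its complement is a smaller copy of the ball $H$ with the
tube $D\times[1-\epsilon,1]$ attached. This is again a half-ball with
flat face $D$. Contracting it towards $D$ gives an ambient isotopy,
relative to $\del Y$, onto the shallow half-ball. The isotopy provides
both the diffeomorphism and the homotopy of $\theta$-structures required
for $[z]^*Y=[j]_*[i]^*$.

Finally, \eqref{S} holds in $\Ext$ by Proposition~\ref{prop_spherical},
and hence in the subcategory $\Open$.
\end{proof}

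\begin{rem}\label{rem_handles}
Every morphism of $\Emb$ is a composite of diffeomorphisms and
attachments of single handles. It is enough to impose~\eqref{F2} when
each of $M$ and $N$ arises from $Q$ by attaching one handle. Indeed, the
critical points of $\rho_P/\alpha$ with values in $[0,1]$ stay away from
the zeros of $\alpha$, and their values lie in $(0,1)$. After perturbing
$\rho_P$ near them, they are non-degenerate with distinct values. Do the
same for $\beta$. For a fine grid of regular values $(u,v)$, the
manifolds $\{\rho_P-u\alpha-v\beta\geq0\}$ divide the square into
excisive squares whose sides attach at most one handle. If two opposite
sides attach none, they are isotopic to diffeomorphisms, and \eqref{F2}
follows from~\eqref{F1}.
\end{rem}

\subsection{Consequences of the relations}

We need two further facts about the generators. The first describes the
effect of~\eqref{S} on combings. Let
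\[
 B=[E\subset S^d]^*\circ D^n\colon\emptyset\to E .
\]
This is $D^n$ with two shallow half-balls removed, so
$B\cong D^d\times[-1,1]$ with target $E=S^{d-1}\times[-1,1]$. Every
$\theta$-structure on $B$ extends to $D^n$. Hence every
$\theta$-structure and colouring of $D^d\times[-1,1]$ occurs in this way.
By Proposition~\ref{prop_rel} and the proof of
Proposition~\ref{prop_spherical},
\[
 B=[E\subset G_j]^*\circ[\emptyset\subset G_j]_*\qquad(j=1,2).
\]
Choose any diffeomorphisms which realize these two equations, and let
$b_1$ and $b_2$ be the resulting combings of $B$.

\begin{lem}\label{lem_ball}
The difference of $b_1$ and $b_2$ generates $H^d(B,E)\cong\Z$.
\end{lem}

\begin{proof}
Let $\Delta_j\subset\del_1B$ be the disc bounded by $\del D_j$.
Restriction $H^d(B,E)\to H^d(\Delta_1,\del\Delta_1)$ is an isomorphism,
so we may compare the combings over $\Delta_1$. Once $E$ is moved into
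$\Int G_j$, its complement consists of a disc and a collar of $\del G_j$.
Choose the function $h$ of the model without critical points on this
collar. For the first factorization, $\Delta_1$ then contains only
critical points in $K_+$, and $\Delta_2$ only critical points in $K_-$.
For the second, the roles are exchanged.

Write $T^*B|_{\Delta_1}=\R^d\oplus\R\,d\rho$, and view the combings as
maps $\Delta_1\to S^d$ with $d\rho$ as north pole. Then $b_1$ misses the
south pole and $b_2$ misses the north pole. They agree on $\del\Delta_1$,
where their $\R^d$-component is an outward conormal of $\Delta_1$. They
are thus homotopic, compatibly on the boundary, to the standard maps of a
disc onto the two hemispheres. Together these have degree $\pm1$.
\end{proof}

\begin{lem}\label{lem_tunnel}
Let $V\colon N\to N'$ be a cobordism, and let $D\subset\Int N$ be a disc
which lies in a free component of $V$. For a suitable colour of
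$z\colon N\setminus\Int D\to N$, we have $V=V'\circ[z]^*$, where $V'$ has
the same closed components as $V$.
\end{lem}

\begin{proof}
Join $D$ to $\Int\del_1V$ by a tube $D\times[0,1]$ which is vertical in a
collar of $N$. Push the free boundary along this tube until it enters the
collar. This is an isotopy of $V$ into itself relative to $\del_0V$, so
it does not change the morphism. What remains of the collar is a
shrinking cobordism with flow embedding $z$. Let $V'$ be the rest. Its
components which touch the tube are free, and the others are unchanged.
\end{proof}

\subsection{The value of a height function}

Let $A$ be a Frobenius system and $f$ a height function on
$W\colon M\to N$. We construct a morphism $F(W,f)\colon A(M)\to A(N)$. If
$f$ is open, only open objects occur, and so everything in this
subsection also applies to open Frobenius systems and open height
functions.

Choose an adapted field $\xi$. Call an interval $[s,t]$ with regular
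endpoints \emph{thin} if the trajectory through each point of
$f^{-1}[s,t]\subset W$ exists in $\widetilde W$ over all of $[s,t]$, and
none of these segments meets both $C_+$ and $C_-$. By compactness, there
is $\delta>0$ such that $t-s<\delta$ implies that $[s,t]$ is thin. For a
thin interval, let $Q_{s,t}$ be the set of points of $W_s$ whose segment
lies in $W$, and let $\phi\colon Q_{s,t}\to W_t$ be given by the flow.

\begin{lem}\label{lem_slab}
Let $[s,t]$ be thin.
\begin{enumerate}
\item $Q_{s,t}$ is a compact codimension zero submanifold of $W_s$. Its
 inclusion and $\phi$ are morphisms of $\Emb$, with the colours seen by
 the segments.
\item Put $F_{s,t}=\phi_*\circ(Q_{s,t}\subset W_s)^*$. Then
 $F_{s,t}=F_{r,t}\circ F_{s,r}$ for every regular $r\in(s,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $Q_{s,t}$ is closed in $W_s$. Let $x\in Q_{s,t}$. If its
segment misses $C_-$, so do the nearby segments, and Lemma~\ref{lem_sign}
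shows that $Q_{s,t}$ agrees with $W_s$ near $x$. Otherwise the segment
misses $C_+$, and $Q_{s,t}$ agrees near $x$ with the preimage of $W_t$
under the flow. So $Q_{s,t}$ is a submanifold. By the same lemma, its
interior consists of the points of $W_s$ whose segment misses $\del_1W$.
Thus the segment through any point of $W_s\setminus\Int Q_{s,t}$ or of
$W_t\setminus\phi(\Int Q_{s,t})$ sees exactly one colour. The colouring is
locally constant, since finitely many colours occur and each is seen on a
closed set.

(2) In $W_r$, let $M'$ be the image of $Q_{s,r}$ under the flow, and let
$N'=Q_{r,t}$. Along the segment over $[s,t]$ through a point of
$W_r\setminus M'$, the sign of $\rho$ increases somewhere, so this
segment meets $C_+$. Similarly, the segment through a point of
$W_r\setminus N'$ meets $C_-$. These two conditions are closed, and by
thinness they exclude each other. Hence $M',N'\subset W_r$ form an
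excisive square, coloured by the segments, and~\eqref{F2} gives
\[
 (N'\subset W_r)^*(M'\subset W_r)_*
 =(M'\cap N'\subset N')_*(M'\cap N'\subset M')^* .
\]
The flow identifies $Q_{s,r}$ with $M'$, and $Q_{s,t}$ with $M'\cap N'$.
Substituting the equation into $F_{r,t}F_{s,r}$ and applying~\eqref{F1}
to these two diffeomorphisms gives $F_{s,t}$.
\end{proof}

Choose a subdivision $a=t_0<\dots<t_m=b$ into thin intervals, and define
\begin{equation}\label{eq_F}
 F(W,f)=F_{t_{m-1},t_m}\circ\dots\circ F_{t_0,t_1}.
\end{equation}

\begin{prop}\label{prop_F}
The morphism $F(W,f)$ is independent of the choices made. It is invariant
under smooth paths of height functions and under homotopies of the
$\theta$-structure relative to $\del_0W$. It respects gluing and disjoint
union. For a growing or shrinking cobordism with flow embedding $i$, it
equals $i_*$ or $i^*$, respectively.
\end{prop}

\begin{proof}
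Two subdivisions have a common refinement, so Lemma~\ref{lem_slab}(2)
gives independence of the subdivision. The factors $F_{s,t}$ involve only
the parts of trajectories inside $W$, so the extension to $\widetilde W$
does not matter. Neither does an increasing affine change of $f$.

Now let $f_u$, $\xi_u$ and the $\theta$-structure vary in a family, with
$C_\pm(\xi_u)$ contained in two fixed disjoint compact sets. The number
$\delta$ can be chosen uniformly for these two sets, and a value which is
regular at $u_0$ is regular for nearby $u$. One subdivision therefore
serves for all $u$ in an interval around $u_0$. The levels at the
subdivision points form smooth fibre bundles over this interval. So do
the manifolds $Q_{s,t}$, because their local description in
Lemma~\ref{lem_slab}(1) holds with parameters. Trivialize these bundles,
using the identity on $M$ and $N$. By~\eqref{F1}, the trivializing
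diffeomorphisms cancel in~\eqref{eq_F}. The remaining embeddings change
by isotopies, so the product is locally constant in $u$.

With Lemma~\ref{lem_adapted}, this proves independence of $\xi$. It also
proves invariance under homotopies of the $\theta$-structure. For a path
$f_u$, choose $\xi$ adapted to $f_{u_0}$ and use $\xi_u=\xi/(\xi f_u)$ for
$u$ near $u_0$. These fields all have the same sets $C_\pm$.

For a gluing, include the gluing level in the subdivision. For a disjoint
union, use a common subdivision. If $W$ is growing, take
$C_-=\emptyset$. Then $Q_{s,t}=W_s$ throughout, and~\eqref{eq_F} is $i_*$.
The shrinking case is symmetric.
\end{proof}

In particular, attaching cylinders does not change $F$. If $W$ is free
and $v$ is a combing, Proposition~\ref{prop_h} therefore allows us to
define
\[
 F(W,v)=F(W,f)\quad\text{for any height function $f$ representing $v$.}
\]
For an open Frobenius system, $f$ is required to be open.

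\subsection{Proof that the relations suffice}

We first remove the dependence on the combing, and then add the closed
cobordisms.

\begin{thm}\label{thm_comb}
If $A$ is spherical and $W$ is free, then $F(W,v)$ does not depend on $v$.
The same holds for spherical open Frobenius systems and morphisms of
$\Open$.
\end{thm}

\begin{proof}
Let $\gamma\subset W$ be a neatly embedded arc with both ends in
$\Int\del_1W$. A tubular neighbourhood of $\gamma$ is a copy of the
cobordism $B\colon\emptyset\to E$. The closure of its complement is a free
cobordism $W'\colon M\sqcup E\to N$, and $W=W'\circ(\id_M\sqcup B)$.
By~\eqref{S} and Proposition~\ref{prop_F}, we have $F(B,b_1)=F(B,b_2)$.
Consequently,
\begin{equation}\label{eq_twist}
 F(W,v'\cup b_1)=F(W,v'\cup b_2)
\end{equation}
for every combing $v'$ of $W'$.

Every combing of $W$ has the form $v'\cup b_1$. This follows from
Lemma~\ref{lem_torsor} and the exact sequence
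\[
 H^d(W',\del_0W')=H^d(W,\del_0W\cup B)\longrightarrow
 H^d(W,\del_0W)\longrightarrow H^d(B)=0 .
\]
By Lemma~\ref{lem_ball}, the two combings in~\eqref{eq_twist} differ by
the image of a fixed generator of $H^d(B,E)=H^d(W,W')$. This is a Thom
class of $\gamma$, so its image is dual to $\pm[\gamma]$. Thus $F(W,-)$ is
invariant under translation by $[\gamma]$. By Lemma~\ref{lem_torsor},
these translations generate a transitive action.
\end{proof}

We write $F(W)$ for this common value. Now let $(A,Z)$ be a knowledgeable
Frobenius system, which is spherical by
Proposition~\ref{prop_spherical}. Split a cobordism $W$ into the union
$W^{\mathrm{fr}}$ of its free components and the union $W^{\mathrm{cl}}$
of its closed components, and put
\begin{equation}\label{eq_Phi}
 \Phi(W)=F(W^{\mathrm{fr}})\otimes Z(W^{\mathrm{cl}}),
\end{equation}
inserting the symmetries which sort the source and the target.

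\begin{thm}\label{thm_suff}
Formula~\eqref{eq_Phi} defines a symmetric monoidal functor
$\Phi\colon\Ext\to\CC$ which extends $Z$ and satisfies $\Phi([i]_*)=i_*$
and $\Phi([i]^*)=i^*$.
\end{thm}

\begin{proof}
By construction, $\Phi$ extends $Z$ and respects disjoint unions. Call a
cobordism \emph{submersive} if it has a height function. By
Proposition~\ref{prop_h}, this means that its closed components are
mapping cylinders. Since $A$ and $Z$ agree on these, $\Phi(W)=F(W,f)$ for
every height function $f$. This gives the values on $[i]_*$ and $[i]^*$,
and hence on identities and symmetries.

Call a composable pair \emph{good} if $\Phi$ preserves its composite.
Pairs of closed cobordisms are good, and so are pairs of submersive
cobordisms. We show in three steps that all pairs are good.

\emph{Step I. Let $V$ be submersive and $Y\colon M\to N$ be closed and
connected. If some component $N_1$ of $N$ is glued to a free component of
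$V$, then $(V,Y\sqcup\id)$ is good.}

The composite is again submersive. Suppose first that $Y$ is elementary.
Choose the disc $D$ inside $N_1\cap H$, and write
$V=V'\circ([z]^*\sqcup\id)$ by Lemma~\ref{lem_tunnel}. Then $V'$ is
submersive. Using~\eqref{K} first in $\CC$ and then in $\Ext$, we find
\begin{align*}
 \Phi(V)(Z(Y)\otimes1)
 &=\Phi(V')(z^*Z(Y)\otimes1)=\Phi(V')(j_*i^*\otimes1)\\
 &=\Phi\bigl(V'\circ([j]_*[i]^*\sqcup\id)\bigr)
 =\Phi\bigl(V\circ(Y\sqcup\id)\bigr).
\end{align*}

A general $Y$ can be built on its target $N$ without $0$-handles. Begin
with $1$-handles which join the other components of $N$, one at a time,
to the component containing $N_1$, and then attach the remaining handles.
Read from source to target, all these handles have index at most $d$. We
obtain $Y=Y_1\circ\dots\circ Y_m$, where each $Y_l$ consists of cylinders
and at most one elementary cobordism. By the choice of order, the latter
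is glued to a free component of
$V\circ((Y_1\circ\dots\circ Y_{l-1})\sqcup\id)$. The claim follows by
induction on $l$.

\emph{Step II. Let $V$ be submersive and $Y$ be closed and connected. If
some component of the source of $Y$ is glued to a free component of $V$,
then $(\id\sqcup Y,V)$ is good.}

The closed cylinders of $V$ can be absorbed into $Y$ or split off. So
consider a free cobordism $V\colon L\to L'\sqcup M_1$ and
$Y\colon M_1\sqcup M_2\to N$ with $M_1\neq\emptyset$. Let
$\overline M_1$ be the dual of $M_1$ in $\Closed$, and let
$c\colon\emptyset\to\overline M_1\sqcup M_1$ be the bent cylinder. Bending
the end $M_1$ of $V$ gives a free cobordism
$V^\flat\colon L\sqcup\overline M_1\to L'$ with
$V=(V^\flat\sqcup\id)\circ(\id\sqcup c)$. Step~I, applied to each
component of $c$, shows that
\[
 \Phi(V)=(\Phi(V^\flat)\otimes1)(1\otimes Z(c)).
\]
Put $Y^\flat=(\id\sqcup Y)\circ(c\sqcup\id)\colon
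M_2\to\overline M_1\sqcup N$. Since $Z$ is a monoidal functor,
\[
 (1\otimes Z(Y))(\Phi(V)\otimes1)
 =(\Phi(V^\flat)\otimes1)(1\otimes Z(Y^\flat)).
\]
By Step~I again, the right hand side is the value of $\Phi$ on
$(V^\flat\sqcup\id)\circ(\id\sqcup Y^\flat)$. This cobordism equals
$(\id\sqcup Y)\circ(V\sqcup\id)$.

\emph{Step III. Every pair $(W,G)$ is good.}

The cobordisms $G$ for which this holds for all $W$ are closed under
composition and include the symmetries. We may therefore assume that
$G=G_0\sqcup\id$ with $G_0$ connected. Components of $W$ which are not
glued to $G_0$ split off, so assume that there are none. Write
$W=V\circ U$, where $U$ is $W^{\mathrm{cl}}$ and $V$ is $W^{\mathrm{fr}}$,
each completed by identities. Then $\Phi(W)=\Phi(V)\Phi(U)$, and it is
enough to show that $(U,G)$ and $(V,U\circ G)$ are good.

If $G_0$ is closed, then $(U,G)$ is good because $Z$ is a functor, and
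$U\circ G=Y\sqcup\id$ with $Y$ closed and connected. The pair
$(V,U\circ G)$ is good by Step~I, or trivially so if $W^{\mathrm{fr}}$ is
empty. If $G_0$ is free, apply Step~II to the components of
$W^{\mathrm{cl}}$ in turn. This shows that $(U,G)$ is good. Both
$U\circ G$ and $V$ are submersive, so $(V,U\circ G)$ is good as well.
\end{proof}

\section{Open-closed TQFTs}\label{sect_tqft}

An \emph{open-closed}, \emph{open}, or \emph{combed open TQFT} in $\CC$ is
a symmetric monoidal functor to $\CC$ from $\Ext$, $\Open$, or $\Comb$,
respectively. Homomorphisms are monoidal natural transformations. The
following theorems hold for every $n\geq2$, every $\theta$, every $S$ and
every $\CC$.

\begin{thm}\label{thm_open}
The category of combed open TQFTs is equivalent, as a symmetric monoidal
category, to that of open Frobenius systems. The category of open TQFTs
is equivalent in the same sense to that of spherical open Frobenius
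systems. The relation~\eqref{S} does not follow from the other axioms.
\end{thm}

\begin{thm}\label{thm_main}
The category of $n$-dimensional open-closed TQFTs in $\CC$ is equivalent,
as a symmetric monoidal category, to the category of knowledgeable
Frobenius systems in $\CC$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm_open} and~\ref{thm_main}]
In each of the three cases, applying a TQFT to the system of
Proposition~\ref{prop_rel} gives a system in $\CC$ of the stated kind.
This defines a functor which preserves objectwise tensor products. By
Proposition~\ref{prop_gen}, a monoidal family of morphisms is natural for
all cobordisms as soon as it commutes with the structure morphisms of the
systems. So the functor is fully faithful.

It is also surjective on objects. An open Frobenius system comes from the
functor $(W,v)\mapsto F(W,v)$, by Propositions~\ref{prop_h}
and~\ref{prop_F}. If the system is spherical, this functor descends to
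$\Open$ by Theorem~\ref{thm_comb}, since every free cobordism has a
combing. A knowledgeable Frobenius system comes from the functor $\Phi$
of Theorem~\ref{thm_suff}.

Finally, Lemma~\ref{lem_ball} holds for all choices of the
identifications with $B$. The two sides of~\eqref{S} are therefore
different morphisms of $\Comb$, and the open Frobenius system in $\Comb$
is not spherical.
\end{proof}

By Proposition~\ref{prop_two}, the case $n=2$ of Theorem~\ref{thm_main}
contains the theorem of Lauda and Pfeiffer.

In the oriented case, the closed TQFT can itself be replaced by
generators and relations. Juh\'asz~\cite[Theorem~1.8]{Ju} proved that an
oriented closed TQFT amounts to a symmetric monoidal functor $A$ on
closed $d$-manifolds and isotopy classes of diffeomorphisms, together
with a morphism $A(M)\to A(M(\mathbb S))$ for the surgery on each framed
sphere $\mathbb S$ in $M$. Here the attaching sphere of a $0$-handle is
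included. These \emph{surgery maps} have to
\begin{enumerate}
\item be natural for diffeomorphisms and compatible with disjoint union,
\item commute when the spheres are disjoint,
\item compose to the canonical diffeomorphism when an attaching sphere
 meets the preceding belt sphere once transversely, and
\item be unchanged when both factors of a framed sphere are reflected.
\end{enumerate}

\begin{cor}
For every $n\geq2$, oriented open-closed TQFTs are equivalent to
Frobenius systems with surgery maps on closed objects which satisfy
(1)--(4) and~\eqref{K}. Thus the oriented category $\Ext$ is generated,
as a symmetric monoidal category, by the $[i]_*$, the $[i]^*$ and the
traces of surgeries on closed manifolds. A complete set of relations
consists of the symmetric monoidal functoriality of $[i]_*$ and $[i]^*$,
the equations~\eqref{F1}, \eqref{F2} and~\eqref{K}, and (1)--(4).
\end{cor}

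For $n=3$ and values in vector spaces, the closed sector is a J-algebra
by~\cite[Theorem~1.10]{Ju}. An oriented three-dimensional open-closed
TQFT is therefore a J-algebra together with a Frobenius system on compact
surfaces which extends its mapping class group representations and
satisfies~\eqref{K} for surgeries of index $0$, $1$ and $2$.

\section{Conclusion}\label{sect_concl}

The passage from closed to open-closed TQFTs has the same description in
all dimensions. One adds the growth and shrinking of $(n-1)$-manifolds,
subject to~\eqref{F1} and~\eqref{F2}, and ties them to the closed theory
by~\eqref{K}. The open sector needs no closed theory at all. It is
determined by isotopy classes of embeddings in dimension $n-1$, the
excisive squares, and the relation~\eqref{S}.

We mention what has not been done. For $n\geq3$, the presentation is not
finite. By Remark~\ref{rem_handles}, the generators other than
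diffeomorphisms and the squares in~\eqref{F2} reduce to finitely many
local types, but these are placed in arbitrary $(n-1)$-manifolds, as the
surgeries of~\cite{Ju} are. For a general tangential structure, the
closed TQFT enters Theorem~\ref{thm_main} as a datum, and we have not
given generators and relations for it. Finally, our targets are ordinary
symmetric monoidal categories. The $h$-principle holds with any number of
parameters, which suggests a version for $\infty$-categories, but we make
no claim about this here.

\begin{thebibliography}{99}

\bibitem{Ab} L.~Abrams, Two-dimensional topological quantum field
theories and Frobenius algebras, \emph{J. Knot Theory Ramifications}
\textbf{5} (1996), 569--587.

\bibitem{AN} A.~Alexeevski and S.~Natanzon, Noncommutative
two-dimensional topological field theories and Hurwitz numbers for real
algebraic curves, \emph{Selecta Math.} \textbf{12} (2006), 307--377.

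\bibitem{BSZ} S.~Barkan, J.~Steinebrunner and A.~Y.~Zhang, Open 2D TFTs
admit initial open-closed extensions, arXiv:2509.02553.

\bibitem{BW} J.~W.~Barrett and B.~W.~Westbury, Spherical categories,
\emph{Adv. Math.} \textbf{143} (1999), 357--375.

\bibitem{BP} R.~Benedetti and C.~Petronio, Combed 3-manifolds with
concave boundary, framed links, and pseudo-Legendrian links,
arXiv:math/0001162.

\bibitem{BNR} M.~Borodzik, A.~N\'emethi and A.~Ranicki, Morse theory for
manifolds with boundary, \emph{Algebr. Geom. Topol.} \textbf{16} (2016),
971--1023.

\bibitem{Cn} F.~Costantino, A calculus for branched spines of
3-manifolds, arXiv:math/0403014.

\bibitem{Co} K.~Costello, Topological conformal field theories and
Calabi--Yau categories, \emph{Adv. Math.} \textbf{210} (2007), 165--214.

\bibitem{Dr} A.~Dress, Contributions to the theory of induced
representations, in \emph{Algebraic K-theory II}, Lecture Notes in Math.
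342, Springer, 1973.

\bibitem{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the
$h$-principle}, Graduate Studies in Math. 48, Amer. Math. Soc., 2002.

\bibitem{Gr} M.~Gromov, Stable mappings of foliations into manifolds,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{33} (1969), 707--734.

\bibitem{Ha} B.~Ha\"\i oun, Defining extended TQFTs via handle
attachments, arXiv:2412.14649.

\bibitem{Ju} A.~Juh\'asz, Defining and classifying TQFTs via surgery,
\emph{Quantum Topol.} \textbf{9} (2018), 229--321; arXiv:1408.0668.

\bibitem{LP} A.~D.~Lauda and H.~Pfeiffer, Open-closed strings:
Two-dimensional extended TQFTs and Frobenius algebras, \emph{Topology
Appl.} \textbf{155} (2008), 623--666; arXiv:math/0510664.

\bibitem{La} C.~I.~Lazaroiu, On the structure of open-closed topological
field theory in two dimensions, \emph{Nucl. Phys. B} \textbf{603} (2001),
497--530.

\bibitem{MS} G.~W.~Moore and G.~Segal, D-branes and K-theory in 2D
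topological field theory, arXiv:hep-th/0609042.

\bibitem{Ph} A.~Phillips, Submersions of open manifolds, \emph{Topology}
\textbf{6} (1967), 171--206.

\bibitem{RW} I.~Runkel and Y.~Wang, Non-semisimple open-closed 3d TFT,
arXiv:2608.08057.

\bibitem{St} N.~Steenrod, \emph{The topology of fibre bundles}, Princeton
University Press, 1951.

\bibitem{SS} W.~H.~Stern and L.~Szegedy, Topological field theories on
open-closed $r$-spin surfaces, \emph{Topology Appl.} \textbf{312} (2022).

\bibitem{Tu} V.~Turaev, Euler structures, nonsingular vector fields, and
torsions of Reidemeister type, \emph{Math. USSR-Izv.} \textbf{34} (1990),
627--662.

\end{thebibliography}

\end{document}
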